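\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}

\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\Ei}{\mathbb{E}_{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ell}{\mathcal{E}ll}
\newcommand{\QCoh}{\mathrm{QCoh}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Complex $\Ei$-Orientations of $\Tmf_1(N)$\\ from Multiplication by $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain $\Ei$-orientations $MU\to \Tmf_1(N)$ with Eisenstein characteristic series, for all $N\geq 2$, from the fact that multiplication by $N$ acts invertibly on the coherent cohomology of an elliptic curve over $\Z[\frac1N]$. This gives a short proof of Absmeier's theorem, with a correction to its characteristic series which we show to be necessary.
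\end{abstract}

\section{Introduction}

The spectrum $\Tmf$ of topological modular forms is not complex orientable, although Ando, Hopkins and Rezk \cite{AHR} showed that it receives an $\Ei$-map from $MString$. The situation improves once the elliptic curves carry a point of exact order $N\geq2$. The resulting $\Ei$-rings $\Tmf_1(N)$ of Hill and Lawson \cite{HiL} are complex orientable, and Meier \cite{Meier} realized Hirzebruch's elliptic genus of level $N$ \cite{HBJ} by a map of homotopy commutative ring spectra. It is then natural to look for maps of $\Ei$-rings $MU\to\Tmf_1(N)$.

Two approaches to this problem are known to us.
\begin{enumerate}
\item Absmeier \cite{Abs} follows \cite{AHR} and Wilson \cite{Wil}. He describes orientations by $p$-adic measures using Rezk's logarithms at heights one and two, removes a remaining obstruction with the filtration of $MU$ due to Hopkins and Lawson \cite{HoL}, and then turns to Katz's Eisenstein measures.
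\item Senger \cite{Sen} gives a shorter argument, which shows that Hirzebruch's genus has a unique $\Ei$-refinement. He verifies Ando's criterion on power operations by passing to Lubin--Tate theories. He then shows that the remaining Hopkins--Lawson obstruction vanishes, using results of Arone and Lesh and calculations of the Morava $K$-theory of extraspecial $p$-groups and their relatives. A last step extends the orientation over the cusps.
\end{enumerate}

In this work we write the orientation down directly. Let $E$ be the universal oriented elliptic curve with zero section $e$ and a point $P$ of order $N$. Circle-equivariant elliptic cohomology attaches to a complex vector space $V$ an invertible sheaf on $E$. Its restriction along $e$ is the cohomology of the sphere $S^V$, and away from $e$ it is canonically trivial. An orientation is therefore the same thing as an identification of the restrictions along $e$ and along $P$. In virtual dimension zero these restrictions depend only on the two ring maps
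\[
e^*,\,P^*:\Gamma(E,\cO_E)\longrightarrow \TMF_1(N).
\]
These maps agree, because $[N]\circ P=[N]\circ e$ and $[N]^*$ is an automorphism of $\Gamma(E,\cO_E)$. A calculation with theta functions and a lemma on $K$-local spectra then give the following.

\begin{restatable}{theo}{main}\label{main}
Let $N\geq2$ and $\xi=e^{2\pi i/N}$. Let $c_1,\dots,c_{N-1}$ be integers with sum $1$ and put $\varphi(d)=-\sum_a c_a\xi^{ad}$. There is an $\Ei$-orientation
\[
g:MU\longrightarrow \Tmf_1(N),
\]
and hence one $MU[\frac1N,\xi]\to\Tmf_1(N)[\xi]$, with characteristic series
\[
\frac{u}{\exp_g(u)}=\exp\Big(\sum_{k\geq1}(G_k+G_k^{\varphi})\frac{u^k}{k!}\Big).
\]
If $f$ is any complex orientation of $\Tmf_1(N)[\xi]$, strictly commutative or not, with characteristic series $\exp(\sum_{k\geq1}F_k\frac{u^k}{k!})$, then
\[
F_k\equiv G_k+G_k^{\varphi}\mod \overline{MF}_k(\Gamma_1(N),\Z[\tfrac1N,\xi]).
\]
\end{restatable}

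The Eisenstein series $G_k$ and $G_k^\varphi$ are defined in Section \ref{forms}. The choice $\varphi(d)=-\xi^d$ gives Hirzebruch's genus.

\begin{remark}
Theorem \ref{main} is \cite[Theorem 1]{Abs} with a corrected characteristic series. There the sum starts at $k=2$, and an odd Dirichlet character $\chi$ stands in the place of $\varphi$. We do not prove that formula, since it is false: by Proposition \ref{nogo} it is not the series of any complex orientation, even a homotopy commutative one. The existence statement and the congruence hold in full, and the root of unity is not needed for existence. We do not reprove Senger's uniqueness theorem, which is not part of Absmeier's statement.
\end{remark}

The use of the inclusion $S^0\to S^V$ as a source of coherent trivializations is not new. Carmeli and Luecke \cite{CL} use Euler classes in this way to build $\Ei$-orientations of Tate spectra, refining a construction of Ando, French and Ganter \cite{AFG}. In genuine equivariant $\TMF$ this inclusion enters the topological elliptic genera of Lin and Yamashita \cite{LY}, and Hui and Luecke \cite{HuL} have constructed an $\Ei$ version of their Jacobi orientation of $MSU$. The step we have not found in the literature is the comparison of $e^*$ and $P^*$ through $[N]^*$. It requires no power operations, no filtration of $MU$, no $K(2)$-localization, no measures and no previously constructed orientation.

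\subsection{Outline of the Work}
Sections \ref{forms} to \ref{generalities} fix notation and collect background on Eisenstein series, topological modular forms and orientations. In Section \ref{cusps} we show that an $\Ei$-orientation of $\TMF_1(N)$ comes from $\Tmf_1(N)$ as soon as its characteristic series does. Section \ref{constructing} contains the construction, the calculation of its series and the proof of Theorem \ref{main}.

Beyond standard material we quote two things: the construction of circle-equivariant elliptic cohomology by Gepner and Meier, following Lurie (Proposition \ref{GM}), and results of Bousfield on $K$-localization (Proposition \ref{bousfield}). Neither concerns orientations of Thom spectra or level structures.

\subsection{Notations and Conventions}
Throughout, $N\geq 2$, $A=\Tmf_1(N)$ and $B=\TMF_1(N)$. We write $R[\xi]$ for $R\wedge\mathbb{S}[\frac1N,\xi]$, $bu$ for the $1$-connected cover of $ku$, $\T$ for the circle group and $L_K$ for localization at complex $K$-theory. All limits, colimits and symmetric monoidal functors are meant in the $\infty$-categorical sense.

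\section{Modular Forms}\label{forms}

Let $\cM_1(N)\subset\overline{\cM}_1(N)$ be the moduli stack over $\Z[\frac1N]$ of elliptic curves with a point of exact order $N$, inside its compactification. Sections of $\omega^k$ over $\overline{\cM}_1(N)_R$ form the group $\overline{MF}_k(\Gamma_1(N),R)$. Put
\[
q=e^{2\pi i\tau},\qquad E_\tau=\C/2\pi i(\Z+\tau\Z),\qquad z_a=2\pi i a/N .
\]
A modular form in characteristic zero is determined by its values on the triples $(E_\tau,dz,z_1)$, that is, by its $q$-expansion.

For a function $\varphi:\Z/N\to\C$, let $L(s,\varphi)$ be the analytic continuation of $\sum_{d\geq1}\varphi(d)d^{-s}$, and for $k\geq1$ set
\[
G_k^\varphi=L(1-k,\varphi)+\delta_{k,1}\frac{\varphi(0)}2+\sum_{n\geq1}q^n\sum_{d\mid n}d^{k-1}\big(\varphi(d)+(-1)^k\varphi(-d)\big).
\]
This is linear in $\varphi$. For the constant function $1$ we write $G_k$. It vanishes for odd $k$ and is the usual level one series for even $k$. For an odd Dirichlet character $\chi$, the series $G_k^\chi$ vanishes for even $k$ and is the series of \cite{Abs} for odd $k$.

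The theta function
\[
\theta(z)=(e^{z/2}-e^{-z/2})\prod_{m\geq1}\frac{(1-q^me^z)(1-q^me^{-z})}{(1-q^m)^2}
\]
has simple zeros at the lattice points and no others. It satisfies $\theta'(0)=1$ and
\begin{equation}\label{quasi}
\theta(z+2\pi i)=-\theta(z),\qquad \theta(z+2\pi i\tau)=-q^{-1/2}e^{-z}\theta(z).
\end{equation}
For $0<a<N$ we put
\[
K_a(u)=\frac{u}{\theta(u)}\cdot\frac{\theta(u+z_a)}{\theta(z_a)},\qquad \varphi_a(d)=-\xi^{ad}.
\]

\begin{lemma}[compare \cite{HBJ}]\label{eisenstein}
We have $\log K_a(u)=\sum_{k\geq1}(G_k+G_k^{\varphi_a})\frac{u^k}{k!}$. Each coefficient is a modular form for $\Gamma_1(N)$ which is holomorphic at all cusps.
\end{lemma}
\begin{proof}
The coefficients of $q^n$ for $n\geq1$ come from expanding the logarithms of the factors of $\theta$. At $q=0$ the derivative of $\log K_a$ is
\[
\Big(\frac1u+\frac{e^u}{1-e^u}+\frac12\Big)+\Big(\frac{-\xi^ae^u}{1-\xi^ae^u}-\frac12\Big).
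\]
This gives the constant terms, by the classical formula
\[
\sum_{k\geq1}L(1-k,\varphi)\frac{u^{k-1}}{(k-1)!}=\sum_{d=1}^N\varphi(d)\Big(\frac{e^{du}}{1-e^{Nu}}+\frac1{Nu}\Big).
\]
Since $(\log\theta)''=-\wp-G_2$, the coefficients are $\frac{\theta'}{\theta}(z_a)$ for $k=1$, $-\wp(z_a)$ for $k=2$, and $G_k-\wp^{(k-2)}(z_a)$ for $k\geq3$. These are classical holomorphic Eisenstein series \cite[Chapter 4]{DS}.
\end{proof}

\section{Topological Modular Forms}

\subsection{Generalities}
The rings $A$ and $B$ are the sections over $\overline{\cM}_1(N)$ and $\cM_1(N)$ of a sheaf $\cO^{top}$ of elliptic $\Ei$-ring spectra with $\pi_{2k}\cO^{top}=\omega^k$ and no odd homotopy sheaves \cite{HiL}. On the smooth locus this sheaf agrees with the one constructed by Lurie \cite[Section 7]{Lur}; see \cite{Dav}. Hence the spectral stack $M=(\cM_1(N),\cO^{top})$ carries an oriented spectral elliptic curve $\pi:E\to M$. This is a flat abelian group object over $M$ whose underlying classical curve is the universal one, together with an equivalence of formal groups $\mathrm{Spf}\,\cO_M^{\CP^\infty}\simeq\widehat E$. Let $e$ be its zero section.

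As $N$ is invertible, $E[N]\to M$ is \'etale. The universal point of order $N$ therefore lifts uniquely to a section $P_1$ of $E[N]$. For $0<a<N$ its multiple $P_a:M\to E$ is disjoint from $e$ and satisfies $[N]\circ P_a\simeq e$.

\subsection{Circle-Equivariant Elliptic Cohomology}

\begin{prop}[{\cite[Section 6, Theorem 8.1, Proposition 9.2]{GM}}]\label{GM}
There is a contravariant functor $\Ell$ from finite $\T$-spaces to commutative algebras in $\QCoh(E)$ with the following properties.
\begin{enumerate}
\item It sends finite colimits to limits and finite products to tensor products. Its reduced version $\widetilde{\Ell}$ on pointed $\T$-spaces is symmetric monoidal for the smash product.
\item $\Ell(\T)=e_*\cO_M$, and $\pi_*\Ell(X)\simeq\cO_M^{X/\T}$ naturally for free $X$. For the unit spheres $X=S(\C^m)$, the resulting identification of $\widehat E$ with $\mathrm{Spf}\,\cO_M^{\CP^\infty}$ is the orientation.
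\end{enumerate}
\end{prop}

We let $\T$ act on every complex vector space by scalars. Three consequences will be used.
\begin{enumerate}
\item[(a)] By the cofiber sequence $\T_+\to S^0\to S^{\C}$, the sheaf $\widetilde\Ell(S^\C)$ is the invertible sheaf $\cO_E(-e)$. So $S^0\to S^{\C^m}$ induces the map $\cO_E(-me)\to\cO_E$, which is an equivalence away from $e$.
\item[(b)] By the projection formula, $e^*\Ell(X)\simeq\pi_*\Ell(X\times\T)\simeq\cO_M^X$. This equivalence is natural and respects the algebra structures, so it is symmetric monoidal. The same then holds for the reduced theories.
\item[(c)] By (a), $\Ell(X\times S(\C^m))\simeq\Ell(X)\otimes\cO_E/\cO_E(-me)$. In the limit over $m$ we find that the completion of $\Ell(X)$ along $e$ is the Borel cohomology $\cO_M^{X_{h\T}}$.
\end{enumerate}

\section{Generalities on $\Ei$-Orientations}\label{generalities}

Let $R$ be an $\Ei$-ring and let
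\[
J_R:bu\to bgl_1\mathbb{S}\to bgl_1R
\]
be the map induced by $V\mapsto R\wedge S^V$. The space of $\Ei$-maps $MU\to R$ is the space of null homotopies of $J_R$ \cite{ABGHR}. The underlying Thom class of such a map is the resulting trivialization of the dual family $V\mapsto R^{S^V}$ over $BU$.

Since $bgl_1\mathbb{S}$ is rationally trivial, $J_R$ has a canonical rational null homotopy, natural in $R$. Its Thom class $U_\Q$ is that of ordinary cohomology. The characteristic series $K_f(u)=u/\exp_f(u)=\exp(\sum_{k\geq1} t_k\frac{u^k}{k!})$ of a complex orientation $f$, with $t_k\in\pi_{2k}R\otimes\Q$, compares the Thom class $U_f$ with $U_\Q$. On a line bundle with first Chern class $u$ we have $U_f=U_\Q/K_f(u)$, and so by the splitting principle
\begin{equation}\label{thom}
U_f(V)=U_\Q(V)\cdot\exp\Big(-\sum_{k\geq1}t_k\,\mathrm{ch}_k(V)\Big).
\end{equation}
On the Bott generator $S^{2k}\to BU$ the class $\mathrm{ch}_k$ generates integral cohomology. Hence the last factor of \eqref{thom} restricts there to $1\pm t_k$.

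\begin{lemma}[compare {\cite[Section 3]{AHR}}]\label{difference}
\begin{enumerate}
\item If two complex orientations of $R$ have coefficients $t_k$ and $t'_k$, then $t_k-t_k'$ lies in the image of $\pi_{2k}R$.
\item If $g_a$ are finitely many $\Ei$-orientations of $R$ and $c_a$ are integers with sum $1$, then $\prod_a K_{g_a}^{c_a}$ is the series of an $\Ei$-orientation.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient of two Thom classes is a unit in $R^0(BU)$, and its restriction to $S^{2k}$ is rationally $1\pm(t_k-t'_k)$. This proves the first claim. The homotopy classes of null homotopies of $J_R$ form a torsor under the abelian group $[bu,gl_1R]$, which acts on Thom classes by multiplication. The affine combination $\sum c_ag_a$ in this torsor proves the second claim.
\end{proof}

\section{Extension over the Cusps}\label{cusps}

As in \cite{Sen}, we separate the smooth locus from the cusps. The difference between $A$ and $B$ has height one, so the following classical results suffice.

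\begin{prop}[Bousfield]\label{bousfield}
\begin{enumerate}
\item {\upshape\cite[Section 4]{B79}} A spectrum is $K$-local if and only if, for each prime $p$, the Adams self-map of the Moore spectrum acts bijectively on its mod $p$ homotopy groups.
\item {\upshape\cite[Theorem 3.1]{B82}} Let $D$ be a $0$-connected spectrum. The natural map from the $K$-localization of the space $\Omega^\infty D$ to $\Omega^\infty L_KD$ is an isomorphism on $\pi_i$ for $i\geq3$. In particular, if $\Omega^\infty D$ is $K$-local, then $\pi_iD\cong\pi_iL_KD$ for $i\geq3$.
\item {\upshape\cite{B87}} For each prime $p$ there is a functor $\Phi_p$ from pointed spaces to spectra, depending only on the base point component, with a natural equivalence $\Phi_p\Omega^\infty X\simeq(L_KX)^\wedge_p$.
\end{enumerate}
\end{prop}

Let $Q$ be the cofiber of $A\to B$, and let $j:\cM_1(N)\to\overline\cM_1(N)$ be the inclusion.

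\begin{lemma}\label{polar}
The spectrum $Q$ is $K$-local and has no odd homotopy. The group $\pi_{2k}Q$ is the torsion free group $H^0(j_*\omega^k/\omega^k)$ of polar parts at the cusps.
\end{lemma}
\begin{proof}
We have $Q=\Gamma(j_*\cO^{top}/\cO^{top})$. The homotopy sheaves $j_*\omega^k/\omega^k$ are filtered by pole order, and the quotients are line bundles on the cusps. The cusps are flat and proper of relative dimension zero over $\Z[\frac1N]$, with automorphism groups of invertible order. These sheaves therefore have neither torsion nor higher cohomology, and the descent spectral sequence gives $\pi_*Q$.

Moreover, $Q$ is a limit of spectra $R[\Delta^{-1}]/R$, where $R$ is the value of $\cO^{top}$ on an affine \'etale chart. On their mod $p$ homotopy the Adams map acts by a power of $v_1$, up to a unit, and each element is killed by a power of $\Delta$. The formal group has height one at the cusps, so $v_1$ is a unit modulo $(p,\Delta)$. By Proposition \ref{bousfield}(1) these spectra are $K$-local, and so is their limit.
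\end{proof}

Write $sl_1$ for the $0$-connected cover of $gl_1$. Let $D$ be the fiber of $sl_1A\to sl_1B$, and let $C=\Sigma D$. As $\pi_1Q=0$, the map $\pi_1A\to\pi_1B$ is onto, so $D$ is $0$-connected. Subtracting $1$ identifies the space $\Omega^\infty D$ with the base point component of $\Omega^\infty\Sigma^{-1}Q$. By Lemma \ref{polar} and Proposition \ref{bousfield} we obtain:
\begin{enumerate}
\item[(i)] $C$ is $1$-connected and $\pi_iC=\pi_iQ$ for $i\geq2$, so $\pi_*C$ is even and torsion free;
\item[(ii)] $\Omega^\infty D$ is $K$-local, so the fiber of $C\to L_KC$ has no homotopy in degrees $\geq4$;
\item[(iii)] $(L_KC)^\wedge_p\simeq\Sigma\Phi_p\Omega^\infty D\simeq Q^\wedge_p$, which has even homotopy.
\end{enumerate}

The next lemma is of the same kind as the results on uniqueness of deloopings in \cite{B87}. Its proof is a height one variant of an argument in \cite[Section 3]{Sen}.

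\begin{lemma}\label{null}
A map $o:bu\to C$ which is zero on rational homotopy groups is null.
\end{lemma}
\begin{proof}
Let $W$ be the cofiber of the counit $\kappa:\Sigma^\infty BU\to bu$. The map $\Omega^\infty\kappa$ has a section, so $\kappa$ is onto on homotopy groups. It is bijective in degrees $\leq3$ by Freudenthal's theorem. Thus $W$ is $4$-connected. As $BU$ has only even cells, (i) shows that $[\Sigma^\infty BU,C]$ injects into $[\Sigma^\infty BU,C\otimes\Q]$. Hence $o\kappa=0$, and $o$ factors through $W$.

Fix a prime $p$ and put $L=(L_KC)^\wedge_p$. In the exact sequence
\[
[\Sigma\Sigma^\infty BU,L]\to[W,L]\to[bu,L]\xrightarrow{\kappa^*}[\Sigma^\infty BU,L]
\]
the first group vanishes by (iii). The map $\kappa^*$ is injective, because $(L_K\kappa)^\wedge_p=\Phi_p\Omega^\infty\kappa$ has a section. So $[W,L]=0$. By (ii) the fiber of $C^\wedge_p\to L$ has no homotopy in degrees $\geq5$, and therefore $[W,C^\wedge_p]=0$.

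Thus $o$ becomes null in $C\otimes\Q$ and in every $C^\wedge_p$. By the arithmetic square it comes from $[\Sigma bu,(\prod_pC^\wedge_p)\otimes\Q]$. This group is zero, since the target is rational with even homotopy.
\end{proof}

\begin{prop}\label{extend}
An $\Ei$-orientation of $B$ whose coefficients $t_k$ are holomorphic at all cusps lifts to an $\Ei$-orientation of $A$.
\end{prop}
\begin{proof}
As $bu$ is $1$-connected, we may replace $bgl_1$ by $\Sigma sl_1$. The given null homotopy of $J_B$ lifts $J_A$ to a map $o:bu\to C$ into the fiber of $\Sigma sl_1A\to\Sigma sl_1B$. A null homotopy of $o$ yields a null homotopy of $J_A$ lifting the given one.

Rationally $J_A$ has its canonical null homotopy. So $o$ is rationally the composite $bu\to sl_1B\otimes\Q\to C\otimes\Q$, where the first map is the difference between the given and the canonical null homotopy of $J_B$. By \eqref{thom} this composite sends the generator of $\pi_{2k}bu$ to the polar part of $\pm t_k$, which is zero. Now apply Lemma \ref{null}.
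\end{proof}

\section{Constructing Orientations}\label{constructing}

\subsection{The Null Homotopy}
Let $B^\T$ denote the $\Ei$-ring $\Gamma(E,\cO_E)$.

\begin{lemma}\label{key}
The map $[N]^*:B^\T\to B^\T$ is an equivalence of $\Ei$-rings.
\end{lemma}
\begin{proof}
Let $E_0$ be the underlying classical curve. Since $E$ is flat over $M$, the homotopy sheaves of $\pi_*\cO_E$ are $R^0\pi_*\cO_{E_0}\otimes\omega^k$ in degree $2k$ and $R^1\pi_*\cO_{E_0}\otimes\omega^k$ in degree $2k-1$. The map $[N]^*$ is the identity on the former and multiplication by the unit $N$ on the latter.
\end{proof}

Fix $0<a<N$ and write $P=P_a$. By Proposition \ref{GM} and (a), the assignment
\[
I(V)=\widetilde\Ell(S^V)
\]
is a symmetric monoidal functor from the topological groupoid of hermitian vector spaces under direct sum to invertible sheaves on $E$. The inclusions $S^0\to S^V$ give a symmetric monoidal transformation $\varepsilon_V:I(V)\to\cO_E$, which is an equivalence away from $e$.

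Group completion turns $I$ into a map from $ku$ to the Picard spectrum of $\QCoh(E)$. The $0$-connected cover of that spectrum is $bgl_1B^\T$, so we get a map
\[
\iota:bu\longrightarrow bgl_1B^\T .
\]
By (b), $e^*I(V)=\cO_M^{S^V}$ and hence $e^*\iota\simeq-J_B$. Since $P$ is disjoint from $e$, the transformation $P^*\varepsilon$ gives a null homotopy of $P^*\iota$. By Lemma \ref{key} we can write $\iota\simeq[N]^*\iota'$ for a map $\iota':bu\to bgl_1B^\T$. As $[N]\circ P\simeq e\simeq[N]\circ e$, we obtain
\begin{equation}\label{chain}
0\simeq P^*\iota\simeq P^*[N]^*\iota'\simeq e^*\iota'\simeq e^*[N]^*\iota'\simeq e^*\iota\simeq-J_B .
\end{equation}
This null homotopy is an $\Ei$-orientation $g_a:MU\to B$.

\subsection{The Characteristic Series}

\begin{prop}\label{series}
The characteristic series of $g_a$ is $K_a(u)$.
\end{prop}
\begin{proof}
We first translate \eqref{chain} into a statement about classical line bundles. Let $H$ be the line bundle on $\CP^n\subset B\T$ associated with the standard character, and restrict $\iota$ and $\iota'$ along $H-1:\CP^n\to BU$. This gives two families of invertible sheaves on $E$ parametrized by $\CP^n$. They are trivial on affine charts, because $\CP^n$ has even cells and $\cO_E$ has even homotopy. Taking the limit over $\CP^n$ and then $\pi_0$ therefore produces invertible modules over $\pi_0\cO_E^{\CP^n}$, compatibly with pullback along $e$, $P$ and $[N]$.

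Now base change to the complex point $(E_\tau,dz,z_1)$. The orientation of $E$ identifies the rational first Chern class on $B\T$ with the logarithm $z$ of $\widehat{E}_\tau$.\footnote{The opposite sign convention for this identification would exchange $a$ and $N-a$, which does not affect Theorem \ref{main}.} Write $u$ for the first Chern class of $H$ and put $\Lambda=\C[u]/u^{n+1}$. We obtain invertible $\cO_{E_\tau}\otimes\Lambda$-modules $\cL$ and $\cL'$ with
\[
\cL\cong[N]^*\cL' .
\]
The transformation $\varepsilon$ trivializes $\cL$ away from $0$, so we may regard sections of $\cL$ as meromorphic functions with values in $\Lambda$. The fiber $\cL_0$ is the complexified cohomology of the Thom spectrum of $H-1$. By \eqref{chain}, the Thom class $U_{g_a}$ is the image of the function $1$ under the isomorphism of fibers
\begin{equation}\label{transport}
\cL_{z_a}\cong\cL'_0\cong\cL_0 .
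\end{equation}

Next we identify $\cL$. By (c), the completion of $\varepsilon$ at $0$ is restriction to the zero section in Borel cohomology. It sends the rational Thom classes of $H$ and of $1$ to their equivariant Euler classes $z+u$ and $z$. So $\cL$ is generated near $0$ by $(z+u)/z$, and this generator has the value $U_\Q$ in $\cL_0$. Consider
\[
h(z)=\frac{\theta(z+u)}{\theta(z)},\qquad h(z+2\pi i)=h(z),\qquad h(z+2\pi i\tau)=e^{-u}h(z),
\]
where the two identities come from \eqref{quasi}. By what we have just seen, $h$ generates the pullback of $\cL$ to $\C$. Its values in $\cL_0$ and $\cL_{z_a}$ are
\[
\frac{\theta(u)}{u}\cdot U_\Q\qquad\text{and}\qquad\frac{\theta(z_a+u)}{\theta(z_a)}\cdot1 .
\]

Finally, let $T$ be translation by $z_a$. Since $[N]\circ T=[N]$, the isomorphism $\cL\cong[N]^*\cL'$ gives an isomorphism $t:T^*\cL\to\cL$. Its $N$-fold iterate is the identity, and its fiber at $0$ is \eqref{transport}. The rule $T^*h\mapsto h$ defines a second isomorphism $T^*\cL\to\cL$, because the multipliers of $h$ do not depend on $z$. Its $N$-fold iterate is also the identity, because $h(z+Nz_a)=h(z)$.

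As $E_\tau$ is compact, the two isomorphisms differ by a constant $\lambda\in\Lambda^\times$. Then $\lambda^N=1$, so $\lambda\in\C$. Comparing fibers at $0$ gives
\[
\frac{\theta(z_a+u)}{\theta(z_a)}\cdot U_{g_a}=\lambda\,\frac{\theta(u)}{u}\cdot U_\Q .
\]
The two Thom classes agree at $u=0$, so $\lambda=1$. Hence $U_{g_a}=U_\Q/K_a(u)$ for all $n$ and $\tau$.
\end{proof}

We can now put the pieces together.

\main*

\begin{proof}
By Proposition \ref{series} and Lemma \ref{eisenstein}, the orientation $g_a$ has the coefficients $G_k+G_k^{\varphi_a}$, which are holomorphic at all cusps. By Proposition \ref{extend} it lifts to an $\Ei$-orientation of $A$. Lemma \ref{difference}(2) then gives an $\Ei$-orientation $g$ with coefficients
\[
\sum_ac_a(G_k+G_k^{\varphi_a})=G_k+G_k^\varphi .
\]
Smashing with $\mathbb{S}[\frac1N,\xi]$ gives the version with a root of unity. The congruence is Lemma \ref{difference}(1) for $R=A[\xi]$, since $\pi_{2k}A[\xi]$ maps to $\overline{MF}_k(\Gamma_1(N),\Z[\frac1N,\xi])$.
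\end{proof}

\subsection{Dirichlet Characters}
It remains to explain why the series in \cite[Theorem 1]{Abs} had to be changed. Nothing above depends on this. For an odd character $\chi$ we have $G_k+G_k^\chi=G_k$ in all even weights. The next proposition therefore excludes that series, however one reads its terms of weight $1$ and $2$ and however one normalizes $G_k^\chi$.

\begin{prop}\label{nogo}
No complex orientation $f$ of $\Tmf_1(N)[\xi]$ has coefficients $F_k=G_k$ for all even $k\geq4$.
\end{prop}
\begin{proof}
Suppose that $f$ does. Put $S=\Z[\frac1N,\xi][[q]]$ and $w=e^u-1$. The Euler class of the orientation $g_1$ of $A$ has $q$-expansion
\[
x=\frac{\theta(u)\theta(z_1)}{\theta(u+z_1)} .
\]
It lies in $wS[[w]]$ by the product formula, because $\xi-1$ is a unit. The quotient $\delta$ of the Thom classes of $f$ and $g_1$ over $\CP^\infty$ is a power series in $x$ with constant term $1$ and coefficients in $\pi_*A[\xi]$. So its $q$-expansion lies in $1+wS[[w]]$, and
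\[
\log\delta=\sum_{k\geq1}(G_k+G_k^{\varphi_1}-F_k)\frac{u^k}{k!}.
\]
The derivation $\partial=\frac{d}{du}=(1+w)\frac{d}{dw}$ of $S[[w]]$ satisfies $\partial^p\equiv\partial$ modulo $p$. Apply this to $\partial\log\delta\in S[[w]]$ and set $w=0$. For every odd prime $p$ we get
\[
G_{p+1}^{\varphi_1}\equiv G_2+G_2^{\varphi_1}-F_2\mod pS .
\]
For $n\geq1$ the coefficients of $q^n$ in $G^{\varphi_1}_{p+1}$ and $G_2^{\varphi_1}$ agree modulo $p$, by Fermat's little theorem. The coefficient of $q^n$ in $G_2-F_2$ is thus divisible by every odd prime, so it is zero. Hence $F_2=G_2+b$ for a constant $b$.

Take $\gamma\in\Gamma_1(N)$ with bottom row $(c,d)$ and $c\neq0$. Then
\[
G_2(\gamma\tau)=(c\tau+d)^2G_2(\tau)+\beta c(c\tau+d)
\]
for a constant $\beta\neq0$. Since $F_2$ is modular of weight $2$, it follows that $b(c\tau+d)^2=\beta c(c\tau+d)+b$ for all $\tau$. This is impossible.
\end{proof}

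\begin{remark}
The criterion \cite[Theorem 2]{Abs} requires the coefficients to be classical modular forms. In Section 6 of that paper this condition is checked in weight one, but the coefficient of weight two is $G_2$, which is not classical. In Theorem \ref{main} the term $G_2^\varphi$ compensates for this.
\end{remark}

\begin{remark}
Dirichlet characters can still occur in the odd weights. Let $N\equiv3\bmod4$ be prime and let $\chi$ be the Legendre symbol. Take $c_a=-1$ for squares and $c_a=0$ for non-squares, and then add $\frac{N+1}4$ to both $c_1$ and $c_{N-1}$. The sum of the $c_a$ is $1$, and
\[
\varphi(d)-\varphi(-d)=\sum_a\chi(a)\xi^{ad}=\sqrt{-N}\,\chi(d).
\]
The orientation of Theorem \ref{main} then has the coefficient $\frac12\sqrt{-N}\,G_k^\chi$ in every odd weight $k$.
\end{remark}

\end{document}
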